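\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cc}{\mathcal C}
\newcommand{\ee}{\varepsilon}
\newcommand{\res}{\operatorname*{Res}}

\title{The range of validity of Ramanujan's approximation to the exponential function and its generalizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
O'Sullivan extended Ramanujan's approximation to $e^n$ to the first $n+v$ terms of the series for $e^{nw}$, with $v$ fixed. We let $v$ grow linearly with $n$. For every complex $w\neq0$ we find the exact region of $v/n$ in which the same expansion, suitably truncated, has an exponentially small error, and we find the sharp rate. For Ramanujan's own series and real $v$, the range is $-0.946\ldots<v/n<6.211\ldots$.
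\end{abstract}

\section{Introduction}

\subsection{Ramanujan's approximation with a growing shift}

For integers $n\ge1$ and $v\ge-n$, define $\theta_n(v)$ by
\[
\sum_{j=0}^{n+v-1}\frac{n^j}{j!}+\frac{n^{n+v}}{(n+v)!}\,\theta_n(v)=\frac{e^n}2 .
\]
The case $v=0$ is Entry 48 in Chapter 12 of Ramanujan's second notebook; see \cite[pp.~181--184]{Ber89} for its history. For fixed $v$ there is an expansion
\begin{equation}\label{ram}
\theta_n(v)\sim\sum_{r\ge0}\frac{\rho_r(v)}{n^r}=\frac13-v+\Bigl(\frac4{135}-\frac{v^2(v+1)}3\Bigr)\frac1n+\cdots .
\end{equation}
Its first terms go back to Ramanujan, and O'Sullivan \cite[Thm.~4.2]{OS22} gave all of them in closed form.

The polynomial $\rho_r(v)$ has degree $2r+1$, so the early terms stop decreasing once $v$ is much larger than $\sqrt n$. For this reason the series is normally used only for $v=o(\sqrt n)$, as in \cite[Sect.~2]{NO19}. Its true range is far larger.

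\begin{theorem}\label{one}
There are constants $\lambda_-=-0.946\ldots$ and $\lambda_+=6.211\ldots$, given exactly in \eqref{lplus} and \eqref{lminus}, with the following properties. Let $v/n\to\lambda>-1$ as $n\to\infty$.
\begin{enumerate}
\item If $\lambda_-<\lambda<\lambda_+$, there are $\kappa,c>0$ such that, whenever $R/n\to\kappa$,
\[
\theta_n(v)=\sum_{r=0}^{R-1}\frac{\rho_r(v)}{n^r}+O(e^{-cn}).
\]
\item If $\lambda<\lambda_-$ or $\lambda>\lambda_+$, then for every $\ee>0$ and every choice of $R=R(n)\ge1$, the largest of the terms $|\rho_r(v)|n^{-r}$ with $R\le r\le(1+\ee)R$ is bounded away from $0$ for large $n$.
\end{enumerate}
\end{theorem}

If only a small relative error is wanted, the range is larger still. By Theorem \ref{rel} it contains every $\lambda>0$ and extends down to $-1+5.2\ldots\times10^{-9}$, but no further.

\subsection{The general expansion}

Fix a complex number $w\ne0$ and put
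\[
t(x):=w(e^x-1)-x,\qquad h(x):=e^{(v+1)x-nt(x)}.
\]
Let $\mu$ be the order of the zero of $t$ at $0$. Thus $\mu=2$ if $w=1$ and $\mu=1$ otherwise. For real $n>0$ and complex $v$ with $\Re(n+v)>-1$, following \cite[Lemma~3.1]{OS22}, set
\[
S_n(w;v):=1+nw\int_{-\infty}^0h(x)\,dx,\qquad
G_n(w;v):=\frac{e^{nw}\,\Gamma(n+v+1)}{(nw)^{n+v}},
\]
using the principal logarithm, and let $T_n:=G_n-S_n$. When $n$ and $v$ are integers, $T_n$ and $S_n$ are the sums of $(nw)^j/j!$ over $j<n+v$ and $j\ge n+v$, each divided by $(nw)^{n+v}/(n+v)!$. Also $\theta_n(v)=S_n(1;v)-G_n(1;v)/2$. The coefficients and partial sums we need are
\begin{equation}\label{U}
U_r(w;v):=\delta_{r,0}-\frac{w\,r!}{\mu}\res_{x=0}\frac{e^{(v+1)x}}{t(x)^{r+1}},\qquad
P_R:=\sum_{r=0}^{R-1}\frac{U_r(w;v)}{n^r}.
\end{equation}
Substituting $e^x=1+y$ and using the binomial theorem gives the closed forms of \cite[Sects.~4, 5]{OS22}, with $U_r(1;v)=\rho_r(v)$.

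The main results of \cite{OS22}, which extend the case $v=0$ of Buckholtz \cite{Bu63}, say that for fixed $w$, $v$ and $R$,
\begin{equation}\label{old}
S_n=P_R+mG_n+O(n^{-R}).
\end{equation}
Here $m=1/2$ if $w=1$, $m=1$ if $\Re w>1$, and $m=0$ otherwise. Theorems 5.3 and 5.4 there are \eqref{old} with Stirling's series inserted for $G_n$. We leave $G_n$ unexpanded, and ask how large $v$ may be.

For $\tau\in\C$ let $f(x)=f_\tau(x):=t(x)e^{-\tau x}$, and let $D_\ell$ be the component of $\{|f|<\ell\}$ containing $0$. Define
\begin{gather*}
L(\tau):=\sup\{\ell>0: D_\ell\text{ is bounded and contains no zero of $t$ other than }0\},\\
\Phi(\kappa):=\kappa\log\frac{\kappa}{e\,L(\lambda/\kappa)},\qquad
\Lambda_w(\vartheta):=e\sup_{s>0}\,s\,L(se^{i\vartheta}).
\end{gather*}
We will see that $\Lambda_w$ is finite and at least $|1-w|$. For $\tau\ne1$, the number $L(\tau)$ is the modulus of a critical value of $f$, and these are given by the Lambert $W$ function.

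\begin{theorem}\label{main}
Let $w$ and $\lambda$ be complex with $w\neq0$ and $\Re\lambda>-1$. Let $v/n\to\lambda$ as real $n\to\infty$.
\begin{enumerate}
\item For any $\kappa,\ee>0$ there is a Laurent polynomial $M$, with coefficients in $\mu^{-1}\Z$, such that whenever $R/n\to\kappa$,
\begin{equation}\label{new}
S_n=P_R+M\bigl(e^{2\pi i(n+v)}\bigr)G_n+O\bigl(e^{n(\Phi(\kappa)+\ee)}\bigr).
\end{equation}
For all but countably many $\kappa$ the exponent is sharp: there is a fixed $d\ge1$ with
\begin{equation}\label{sharp}
\max_{R\le r<R+d}|U_r(w;v)|n^{-r}=e^{n\Phi(\kappa)+o(n)}.
\end{equation}
\item If $|\lambda|<\Lambda_w(\arg\lambda)$, then $\Phi<0$ on an interval, so that \eqref{new} holds there with an exponentially small error.
\item If $|\lambda|\ge\Lambda_w(\arg\lambda)$, then for every $\ee>0$ and every $R=R(n)\ge1$,
\[
\max_{R\le r\le(1+\ee)R}|U_r(w;v)|n^{-r}\ge e^{-o(n)}.
\]
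If $|\lambda|>\Lambda_w(\arg\lambda)$, this maximum is bounded away from $0$ for large $n$.
\end{enumerate}
\end{theorem}

Part (iii) says that outside the region the partial sums never settle down, to $S_n$ or to anything else. The multiplier $M$ is computed by the finite rule \eqref{mult}. It is simply $0$, $1/2$ or $1$ when $w>0$, $\lambda$ is real and $\Phi(\kappa)<0$ (Proposition \ref{realm}). It is $0$ or $1$ for all complex $w\ne1$ when $|\lambda|<|1-w|$ and $\kappa$ is suitably small (Corollary \ref{disc}). We reduce the real endpoints of the region to explicit equations for $0<w<2.678\ldots$; for other $w$ they are in general left in terms of $L$.

The functions $S_n$ and $T_n$ are incomplete gamma functions, and other expansions of these cover large shifts. See Temme \cite{Te79} and Paris \cite{Pa02}, whose expansions involve the error function, and Nemes and Olde Daalhuis \cite{NO19}, who also survey the subject. For the series $P_R$ itself the closest work is that of Nemes \cite{Ne16}. He gives exact remainders, error bounds and exponentially improved expansions when $v=0$ and $w\ge1$. We know of no earlier treatment of this series with $v$ of order $n$.

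Truncating Watson's lemma after $\kappa n$ terms is an idea of Ursell \cite{Ur91}. Expanding a Cauchy kernel under a loop integral, as in section \ref{init}, follows Berry and Howls \cite{BH91} and Howls \cite{Ho92}. Section \ref{level} uses the standard analysis of inverse functions and large powers in \cite[Chaps.~VII, VIII]{FS09}.

\section{An explicit bound for the remainder}\label{init}

A \emph{loop} is a positively oriented, piecewise smooth Jordan curve that surrounds $0$ and has no other zero of $t$ on or inside it. Its \emph{crossing points} are its points where $t>0$. Suppose these are finite in number, say $x_1,\dots,x_J$. Put $\epsilon_j=1$ if $\Im t$ passes from negative to positive at $x_j$, $\epsilon_j=-1$ if it does the reverse, and $\epsilon_j=0$ otherwise. The argument principle gives $\sum\epsilon_j=\mu$.

Set $\chi(x):=0$ if $n\Re(we^x)\le\Re(n+v+1)$. Otherwise set $\chi(x):=e^{2\pi ik(n+v)}$, where $k$ is the integer with $|\Im x+\arg w-2\pi k|<\pi/2$. The multiplier of the loop is
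\begin{equation}\label{mult}
m:=\frac1\mu\sum_{j=1}^J\epsilon_j\,\chi(x_j).
\end{equation}

\begin{lemma}\label{half}
If $\Re(n+v)\ge0$, then for every $x\in\C$,
\[
\Bigl|nw\int_{-\infty}^xh(z)\,dz-\chi(x)G_n\Bigr|\le e\,n\,|w\,h(x)|.
\]
\end{lemma}

\begin{proof}
We may integrate along the horizontal line through $x$. Let $\beta=\Re(n+v+1)\ge1$ and $\gamma=n\Re(we^x)$, so that $|h(x+s)/h(x)|=\exp(\beta s-\gamma(e^s-1))$ for real $s$. If $\gamma\le\beta$ and $s\le0$, this is at most $\exp(1+s-e^s)\le e^{1+s}$, and the result follows.

If $\gamma>\beta$, the substitution $u=nwe^z$ shows that $nw\int h$ over the whole line equals $\chi(x)G_n$. For $s\ge0$ the ratio is at most $\exp(1+s-e^s)$, whose integral over $[0,\infty)$ is $1$.
\end{proof}

\begin{theorem}\label{bound}
Let $n>0$, $\Re(n+v)\ge0$ and $R\ge1$. For a loop $\cc$ of length $|\cc|$ with $J$ crossing points and multiplier $m$,
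\[
|S_n-P_R-mG_n|\le|w|\,(|\cc|+3J)\,\frac{(R+1)!}{n^R}\,\max_{x\in\cc}\frac{|e^{(v+1)x}|}{|t(x)|^{R+1}} .
\]
\end{theorem}

\begin{proof}
For $t\notin[0,\infty)$ put
\[
K(t):=n\int_0^\infty\frac{e^{-ns}}{t-s}\,ds,\qquad K_R(t):=\sum_{r=0}^{R-1}\frac{r!}{n^rt^{r+1}}.
\]
Then $K-K_R=nt^{-R}\int_0^\infty s^Re^{-ns}(t-s)^{-1}ds$. In the usual way, rotate the path away from $t$ through the angle $\alpha$ with $\sin^2\alpha=1/(R+2)$. On the new path $|t-s|\ge|t|\sin\alpha$, and $(\cos\alpha)^{-R-1}\le\sqrt e$. Hence
\begin{equation}\label{term}
|K(t)-K_R(t)|\le\sqrt{e(R+2)}\,\frac{R!}{n^R|t|^{R+1}}.
\end{equation}

The series for the exponential integral shows that $K(t)-ne^{-nt}\log(-t)$ is entire. Let $H(x):=\int_0^xh$ and integrate by parts between consecutive crossing points. At $x_j$ the function $\log(-t)$ jumps by $-2\pi i\epsilon_j$. Also $\int_\cc Ht'/t\,dx=0$, because $H(0)=0$. Therefore
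\[
\frac1{2\pi i}\int_\cc e^{(v+1)x}K(t(x))\,dx=\frac n{2\pi i}\int_\cc H'(x)\log(-t(x))\,dx=n\sum_j\epsilon_jH(x_j).
\]
By \eqref{U}, $P_R=1-\frac w{2\pi i\mu}\int_\cc e^{(v+1)x}K_R(t(x))\,dx$. Since $\sum\epsilon_j=\mu$, we obtain
\[
S_n-P_R=\frac{nw}\mu\sum_j\epsilon_j\int_{-\infty}^{x_j}h(z)\,dz-\frac w{2\pi i\mu}\int_\cc e^{(v+1)x}(K-K_R)(t(x))\,dx.
\]
Bound the last integral with \eqref{term}. For the sum use Lemma \ref{half} and the inequality $ne^{-nt}\le(R+1)!/(n^Rt^{R+1})$, valid for $t>0$.
\end{proof}

\section{Level curves and the saddle-point method}\label{level}

Write $L=L(\tau)$ and $D=D_L$. Two facts follow at once from the definition.
\begin{itemize}
\item[(A)] If $|f|\ge\ell$ on a loop, then $L\ge\ell$.
\item[(B)] If $|f|\le\ell$ on a path from $0$ to another zero of $t$, or to infinity, then $L\le\ell$. In particular, no path that starts in $D$ and has $|f|$ non-increasing can reach another zero or infinity.
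\end{itemize}
By Hadamard's theorem $t$ has other zeros, so $L$ is locally bounded. For $|\tau|\ge2$, on the ray $x=s/\tau$ with $s\geq0$, we have $|f|\le(|w|+1)se^{-s/2}/|\tau|$. Hence $\Lambda_w$ is bounded. Applying (A) to the circle $|x|=1/|\tau|$ and letting $|\tau|\to\infty$ gives
\begin{equation}\label{low}
\Lambda_w(\vartheta)\ge|1-w|.
\end{equation}

For $\ell<L$, the domain $D_\ell$ is simply connected by the maximum principle, and $f$ maps it properly onto a disc with degree $\mu$. So $f^{1/\mu}$ maps $D$ conformally onto the disc $|\zeta|<L^{1/\mu}$; call the inverse $\phi$. Each $\partial D_\ell$ with $\ell<L$ is an analytic loop. It has finitely many crossing points, since $t$ cannot be real on all of it. Finally, $\phi$ does not continue analytically to a larger disc, as the identity $f(\phi(\zeta))=\zeta^\mu$ would then contradict the definition of $L$.

\begin{lemma}\label{crit}
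If $\tau\ne1$, then $D$ is bounded and $\partial D$ contains a critical point of $f$.
\end{lemma}

\begin{proof}
We claim that $|f'|$ is bounded below where $L/2\le|f|\le L$ and $|x|$ is large. Suppose instead that $f'\to0$ along such a sequence $x\to\infty$. We have
\[
f'=(1-\tau)f+(x+w-1)e^{-\tau x}=(we^x-1)e^{-\tau x}-\tau f.
\]
The first expression gives $|xe^{-\tau x}|\asymp1$, so $\tau\ne0$. The second then gives $|e^{(1-\tau)x}|\asymp1$. Thus $\Re x=\log|x|+O(1)$ and $(1-\Re\tau)\Re x+\Im\tau\,\Im x=O(1)$. This forces $\tau=1$, which proves the claim.

It follows that $\phi'$ is bounded near the edge of the disc wherever $|\phi|$ is large. Integrating along radii shows that $\phi$ is bounded. Its cluster set at a boundary point $\zeta$ is connected and lies in the discrete set $f^{-1}(\zeta^\mu)$, so $\phi$ extends continuously. It extends analytically wherever $f'(\phi(\zeta))\ne0$, and this cannot happen at every boundary point.
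\end{proof}

The critical points with $f\ne0$ satisfy $t'=\tau t$. For $\tau\ne0,1$, with $\sigma=1/\tau$, this equation reads
\begin{equation}\label{lam}
Xe^{-X}=p,\qquad\text{where}\quad X=x+w-\sigma,\quad p=(1-\sigma)we^{\sigma-w}.
\end{equation}
Its roots are simple unless $p=1/e$. For $\tau=0$ the critical points are simple too. Call $\tau$ \emph{exceptional} if $\tau=1$ or $p=1/e$. There are countably many exceptional values.

\begin{lemma}\label{saddle}
Let $\tau$ be non-exceptional, and let $x_1,\dots,x_d$ be the critical points on $\partial D$. If the integer $N\to\infty$ and $V/N\to\tau$, then
\[
\max_{0\le j<d}\Bigl|\res_{x=0}\frac{e^{Vx}}{t(x)^{N+j}}\Bigr|=(L+o(1))^{-N}.
\]
\end{lemma}

\begin{proof}
Near $x_i$ the curve $|f|=L$ bounds four sectors, and $|f|<L$ in two opposite ones. Only one of these lies in $D$. Otherwise $D\cup\{x_i\}$ would contain a Jordan curve enclosing one of the other two sectors, contradicting the maximum principle. Elsewhere $\partial D$ is smooth, with $|f|>L$ on its outer side.

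Push $\partial D$ slightly outward, keeping the $x_i$ fixed. This gives a loop that passes through each $x_i$ along the line of steepest ascent of $|f|$, and has $|f|>L$ at all its other points.

Put $\tau'=V/N$, so that the integrand is $f_{\tau'}^{-N}t^{-j}$. The function $f_{\tau'}$ has simple critical points $x_i'\to x_i$, and we move the loop locally to pass through them. The saddle-point method, which is uniform in a parameter at simple saddles, gives
\[
\res_{x=0}\frac{e^{Vx}}{t(x)^{N+j}}=N^{-1/2}\sum_{i=1}^dA_i\,f_{\tau'}(x_i')^{-N}\bigl(t(x_i)^{-j}+o(1)\bigr),
\]
with constants $A_i\ne0$ independent of $j$. At a critical point $we^x=1+\tau t$ and $x=we^x-w-t$, so the values $t(x_i)$ are distinct. Hence the Vandermonde matrix $(t(x_i)^{-j})$ is invertible. As $|f_{\tau'}(x_i')|\to L$, the lemma follows.
\end{proof}

\section{The general case}

\begin{proof}[Proof of Theorem \ref{main}]
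(i) Let $\tau=\lambda/\kappa$ and apply Theorem \ref{bound} to $\partial D_\ell$, with $\ell<L$ close to $L$. On this loop $|e^{(v+1)x}t^{-R-1}|=\ell^{-\kappa n}e^{o(n)}$, while $(R+1)!/n^R=(\kappa/e)^{\kappa n}e^{o(n)}$. This gives the error term in \eqref{new}.

Only countably many points satisfy both $\Im t=0$ and $\Re(we^x)=1+\Re\lambda$. Indeed, at such a point $we^x=1+\Re\lambda+i\Im(x+w)$, and comparing arguments gives a non-trivial analytic equation for $\Im x$. Choose $\ell$ so that $\partial D_\ell$ avoids these points. Then for large $n$ each $\chi(x_j)$ is either $0$ or a fixed power of $e^{2\pi i(n+v)}$, and \eqref{mult} defines $M$.

For non-exceptional $\tau$, \eqref{sharp} follows from \eqref{U} and Lemma \ref{saddle} with $V=v+1$ and $N=R+1$. Note that $\tau=0$ is not exceptional.

(ii) If $\lambda\ne0$, then $\Phi(\kappa)<0$ exactly when $|\lambda|<e|\tau|L(\tau)$. So such a $\kappa$ exists exactly when $|\lambda|<\Lambda_w(\arg\lambda)$. By (A), applied to a fixed loop, the inequality persists for nearby $\kappa$. If $\lambda=0$, every $\kappa<eL(0)$ works.

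(iii) Now $\lambda\ne0$ and $\Phi\ge0$ everywhere, with $\Phi>0$ if $|\lambda|>\Lambda_w(\arg\lambda)$. Passing to subsequences, we have four cases.

If $R/n\to\kappa\in(0,\infty)$, apply \eqref{sharp} at a point $\kappa'\in(\kappa,(1+\ee)\kappa)$ with $\lambda/\kappa'$ non-exceptional.

If $R/n\to\infty$, Lemma \ref{saddle} with $\tau=0$ gives a term of size $\bigl((1+o(1))R/(enL(0))\bigr)^R$, which tends to infinity.

If $R$ is constant, then $U_R$ is a polynomial in $v$ of degree $\mu(R+1)-1\ge R$. So $|U_R|n^{-R}$ has a positive or infinite limit.

Lastly suppose $R\to\infty$ and $R=o(n)$. Put $N=R+1$ and $\eta=N/(v+1)$, so that $\eta\to0$. With $x=\eta y$, the residue in \eqref{U} becomes
\[
\eta^{1-\mu N}\res_{y=0}g_\eta(y)^{-N},\qquad g_\eta(y):=\eta^{-\mu}t(\eta y)e^{-y}.
\]
Here $g_\eta$ converges locally uniformly to $(w-1)ye^{-y}$ if $\mu=1$, and to $y^2e^{-y}/2$ if $\mu=2$. On the circle $|y|=\mu$, the modulus of the limit has a unique minimum, at the simple saddle $y=\mu$. The saddle-point method now shows that $|U_Rn^{-R}|^{1/R}$ tends to $|\lambda|/|1-w|$ if $w\ne1$, and to infinity if $w=1$. With \eqref{low}, this completes the proof.
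\end{proof}

In the disc $|\lambda|<|1-w|$ the multiplier is explicit, and a fixed number of terms may also be used. For fixed $v$ the next result is \eqref{old} with $w\ne1$.

\begin{cor}\label{disc}
Let $w\ne0,1$ and $v/n\to\lambda$, with $\Re\lambda>-1$ and $|\lambda|<|1-w|$. Put $m=1$ if $\Re w>1+\Re\lambda$ and $m=0$ otherwise. There are $\kappa,c>0$ such that $S_n=P_R+mG_n+O(e^{-cn})$ for $R=\lfloor\kappa n\rfloor$. Moreover, for each fixed $R\ge1$,
\[
S_n=P_R+mG_n+O\Bigl(\Bigl(\frac{1+|v|}n\Bigr)^R\Bigr).
\]
\end{cor}

\begin{proof}
Choose $\beta<1$ with $|v+1|\le\beta^3|1-w|n$ for large $n$. Take $\eta>0$ so small that $|t(x)|\ge\beta|1-w||x|$ for $|x|\le\eta$, and the circle $|x|=\eta$ has a single crossing point. Let $\kappa=\beta^2|1-w|\eta$ and $R_1=\lfloor\kappa n\rfloor$. On this circle, Theorem \ref{bound} gives an error $O(n^2(\beta e^{\beta-1})^{R_1})$, which is exponentially small.

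If $\Re w\ne1+\Re\lambda$ and $\eta$ is small, the multiplier is $m$. If $\Re w=1+\Re\lambda$, the multiplier is $0$ or $1$, and it does not matter which. Indeed $1+\lambda\ne w$, and Stirling's formula gives
\[
\frac1n\log|G_n|\to\Re\int_w^{1+\lambda}(\log s-\log w)\,ds.
\]
This is negative because $\arg s$ increases with $\Im s$ on the vertical segment of integration.

For $1\le r\le R_1$, estimate \eqref{U} on the circle of radius $\min(\eta,r/|v+1|)$. This gives
\[
\frac{|U_r|}{n^r}\ll\sqrt r\,B_r^{\,r},\qquad B_r:=\frac{\max(r/\eta,|v+1|)}{\beta|1-w|n}\le\beta.
\]
Since $B_r^{\,r}\le B_r^{\,R}\beta^{r-R}$, the terms with $R\le r<R_1$ sum to $O(((1+|v|)/n)^R)$.
\end{proof}

\section{The cases $w>0$}\label{pos}

From now on $w>0$, and $\lambda$ and $\tau$ are real. Write $x=\xi+iy$ and $Y=we^x$, so that $\xi=\log|Y|-\log w$. Recall that $w-\log w\ge1$. The function $t$ is strictly convex on the real line. Each $D_\ell$ with $\ell<L$ is a symmetric Jordan domain, so it meets the real line in an interval.

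\begin{lemma}\label{strip}
Every point of $D$ where $t>0$ is real. If $\tau>1$, then $D$ lies in the strip $|y|<\pi$.
\end{lemma}

\begin{proof}
Suppose $x$ is not real and $t(x)>0$. Then $|Y|\sin y=y$, so $0<|y|<\pi$ or $|y|>2\pi$. In the first case $|Y|>1$ and $\Re Y=y\cot y<1$. This gives $t=\Re Y-\log|Y|-(w-\log w)<0$, a contradiction. So $|y|>2\pi$, and
\[
\Re Y-1=t+(w-\log w-1)+\log|Y|>t+1.
\]
Follow the curve $dx/dt=1/(Y-1)$ as $t$ decreases to $0$. It stays in $|y|\ge2\pi$, has finite length, and ends at a zero of $t$. For $\tau\le1$ we have
\[
\frac d{dt}\log|f|=\frac1t-\tau\Re\frac1{Y-1}>0
\]
along it. Hence $x\notin D$ by (B).

Now let $\tau>1$. On $y=\pm\pi$ we have $\Re(t'/t)=(|Y|+1)B/(B^2+\pi^2)$, where $B=|Y|+\log|Y|+w-\log w$. This is less than $1$: if $|Y|\ge1$ then $B\ge|Y|+1$, and otherwise it is at most $1/\pi$. So $|f|$ decreases along these lines as $\xi$ increases, and by (B) they miss $D$. The strip has no non-real points with $t>0$, by the first paragraph.
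\end{proof}

\begin{prop}\label{realm}
Let $w>0$, $\lambda>-1$ and $\Phi(\kappa)<0$. In \eqref{new} we may take $M=0$ if $w<1$, $M=1/2$ if $w=1$, and $M=1$ if $w>1$. Thus $P_R$ approximates $S_n$, $\theta_n(v)$ or $-T_n$, respectively.
\end{prop}

\begin{proof}
Take $\kappa/e<\ell<L$. By Lemma \ref{strip} the crossing points of $\partial D_\ell$ are real. As $t'(0)=w-1$, there is one negative crossing point if $w<1$, one positive one if $w>1$, and one of each sign if $w=1$. All have $\epsilon_j=1$. At such a point $te^{-\tau x}=\ell$, so
\[
\lambda x-t=\kappa\log(t/\ell)-t\le\kappa\log\frac\kappa{e\ell}<0.
\]
The concave function $\lambda x-t(x)$ vanishes at $0$. Its derivative $1+\lambda-we^x$ therefore has the sign of $-x$ at the crossing point. For large $n$, then, $\chi(x)=0$ if $x<0$ and $\chi(x)=1$ if $x>0$.
\end{proof}

We need the location of the roots $X=-W_k(-p)$ of \eqref{lam}; see \cite[Sect.~4]{CGHJK}. The non-real roots come in conjugate pairs.
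\begin{itemize}
\item If $0<\tau<1$, then $p<0$. There is one real root, and one pair with $(2k-1)\pi<|y|<2k\pi$ for each $k\ge1$.
\item If $\tau<0$ or $\tau>1$, then $0<p<1/e$. There are two real roots, and one pair with $2k\pi<|y|<(2k+1)\pi$ for each $k\ge1$. Since $|X|=pe^{\Re X}$, the real parts of these pairs exceed both real roots and increase with $k$.
\end{itemize}

Suppose that $\tau<0$ and $w\le1$, or that $\tau>1$ and $w\ge1$. On the real half-line $\tau x>0$, the function $f$ is positive and tends to $0$ at both ends. Let $a(\tau)$ be its maximum, attained at the unique critical point $x_a$ there. Strict convexity gives $\tau x_a=x_at'(x_a)/t(x_a)>1$, so
\begin{equation}\label{adec}
\frac{d\log(|\tau|a)}{d\log|\tau|}=1-\tau x_a<0.
\end{equation}
If $w\ne1$, then $t$ has a second real zero, with the sign of $1-w$. For any real $\tau$, let $b(\tau)$ be the maximum of $|f|$ between the two zeros, attained at $x_b$. By (B), $L\le a$ and $L\le b$ whenever these are defined.

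\begin{theorem}\label{ends}
Let $w>0$ with $w\ne1$. In the real direction with the sign of $1-w$ we have $\Lambda_w=|1-w|$. In the opposite direction $\Lambda_w>|1-w|$. If $w<1$, or if $w>1$ and $e^{w-1}<2w$, this second value is $e|\tau|a(\tau)$, where $\tau$ is the unique solution of $a(\tau)=b(\tau)$.
\end{theorem}

\begin{proof}
Let $\tau$ have the sign of $1-w$. Between the zeros we have $|t(x)|\le|1-w||x|$ and $\tau x>0$. Hence $e|\tau|b\le|1-w|$, and \eqref{low} gives the first claim.

Next we show that $L=\min(a,b)$ whenever $a$ is defined. By Lemma \ref{crit}, it is enough to see that $\partial D$ contains no non-real critical point. For $\tau>1$ this follows from Lemma \ref{strip}. For $\tau<0$, we have $\Re t\le t(x_b)<0$ on the line $\xi=x_b$, so $|f|\ge b$ there. Thus $D$ lies to the left of this line, while the non-real critical points lie to its right.

For $\tau$ with the sign of $w-1$, the quantity $|\tau|b$ increases from $0$ to $\infty$ with $|\tau|$. Also $e|\tau|a\ge e|\tau|f(1/\tau)>|1-w|$. Taking $|\tau|$ large gives the second claim.

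By \eqref{adec}, if $|\tau|a$ and $|\tau|b$ meet, they meet once, and $|\tau|L$ is largest there. For $w<1$ they clearly meet. For $w>1$, as $\tau\to1^+$ we have $a\to w$ and $b\to e^{w-1}-w$, so they meet if $e^{w-1}<2w$.
\end{proof}

In particular, the range of validity extends past the transition point $n+v=nw$, where $\lambda=w-1$, although the series contains no error function.

\section{The case $w=1$}

Now $t(x)=e^x-1-x$.

\begin{prop}\label{L1}
For $w=1$ the following hold.
\begin{enumerate}
\item If $\tau>1$, then $L=a$.
\item If $0<\tau<1$, then $L=c:=|f(x_c)|$, where $x_c$ is the critical point with $\pi<y<2\pi$.
\item If $\tau<0$, then $L=\min(a,c)$, where $c:=|f(x_c)|$ and $x_c$ is the critical point with $2\pi<y<3\pi$. Here $c\ge2\pi$ and $0<\Re x_c<3$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (i) follows from Lemmas \ref{crit} and \ref{strip}.

For (ii), suppose $D$ meets the line $y=2\pi$. Let $\ell<L$ be the least value of $|f|$ on the intersection, attained at $x$. Then $\partial D_\ell$ touches the line from below at $x$. So the gradient of $|f|$ points straight up, which means $\Re(t'/t)=\tau>0$ and $\Im(t'/t)<0$. But
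\[
\frac{t'(x)}{t(x)}=\frac{e^\xi-1}{t(\xi)-2\pi i},\qquad t(\xi)\ge0,
\]
and if this has positive real part then it has positive imaginary part. Hence $D$ lies in $|y|<2\pi$, and Lemma \ref{crit} gives (ii).

For (iii), write $\tau=-1/s$. The critical points satisfy
\begin{equation}\label{negs}
e^x=1+\frac x{s+1},\qquad|f(x)|=\frac s{s+1}\,|x|\,e^{\xi/s}.
\end{equation}
The real roots are $x_a$ and $0$. The non-real roots have $\xi>0$, increasing with $|y|$, so $c$ is the least of their critical values. Thus $L\ge\min(a,c)$ by Lemma \ref{crit}. At $x_c$ we have $e^\xi\le1+\xi+3\pi$, so $\xi<3$.

It remains to prove $L\le c$. Consider the curve $x_c(u)$ traced out as the parameter $s$ takes all values $u\in(0,\infty)$. By \eqref{negs}, it runs from a non-real zero of $t$ to $2\pi i$, and $x_c'=-x_c/((u+1)(u+x_c))$ has negative real part. For our fixed $\tau=-1/s$,
\[
\frac d{du}\log|f_\tau(x_c(u))|=\Bigl(\frac1s-\frac1u\Bigr)\Re x_c'(u).
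\]
So $|f|$ is greatest on this curve at $u=s$, where it equals $c$. In particular $c\ge|f(2\pi i)|=2\pi$. On the segment $[0,2\pi i]$ we have $|f|\le2\pi$, since $\frac d{dy}|t(iy)|^2=2y(1-\cos y)\ge0$. Now (B) gives $L\le c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
By Theorem \ref{main} and Proposition \ref{realm}, we need only evaluate $\lambda_+:=\Lambda_1(0)$ and $\lambda_-:=-\Lambda_1(\pi)$.

For $0<\tau<1$ and $\sigma=1/\tau$, the point $x_c=\xi+iy$ satisfies $(\sigma-1)(e^x-1)=-x$, and
\[
\frac d{d\tau}\log(\tau c)=\sigma-\xi.
\]
This is positive as $\tau\to0$, when $\xi$ is bounded above. It is negative as $\tau\to1$, when $\xi\to\infty$. It vanishes only if $\xi=\sigma$, and then $(\xi-1)e^x=-1-iy$. So $y=y_0=4.4934\ldots$, the least positive root of $\tan y=y$, and
\[
\xi-1=u_0:=W_0\Bigl(\tfrac1e\sqrt{1+y_0^2}\Bigr)=0.7779\ldots.
\]
At this maximum, $e\tau c=\tau|t|=|e^x-1|=|x|/u_0$, which exceeds $e$. For $\tau\ge1$ we have $\tau L\le1$ by (B), because $\tau t(x)\le e^{\tau x}$ for $x\ge0$. Therefore
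\begin{equation}\label{lplus}
\lambda_+=\frac{\sqrt{(1+u_0)^2+y_0^2}}{u_0}=6.211\ldots.
\end{equation}

For $\tau=-1/s$, the quantity $a/s$ increases with $s$ by \eqref{adec}. Since $dc/ds=-c\Re x_c/s^2<0$ and $c\ge2\pi$, the quantity $c/s$ decreases from $\infty$ to $0$. So there is a unique $s_0$ with $a=c$, and $L/s$ is largest there. By \eqref{negs},
\begin{equation}\label{lminus}
\lambda_-=-\frac{|x_a|\,e^{1+x_a/s_0}}{s_0+1},\qquad\text{where}\quad|x_a|e^{x_a/s_0}=|x_c|e^{\Re x_c/s_0}.
\end{equation}
Numerically $s_0=18.07\ldots$ and $\lambda_-=-0.946\ldots$.
\end{proof}

For real $\lambda\ne0$ the number $\theta_n(v)$ is exponentially large, so we may also ask for a small relative error. For integers $n$ and $v$, this corresponds to a small absolute error in the Poisson probability
\[
e^{-n}\sum_{j<n+v}\frac{n^j}{j!}=\frac12-\frac{\theta_n(v)}{G_n}.
\]
Let $\delta_0$ be the value of $e^{x_a}$ at $s=s_0$. Numerically $\delta_0=5.2\ldots\times10^{-9}$.

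\begin{theorem}\label{rel}
Let $w=1$ and $v/n\to\lambda$, with $\lambda$ real and nonzero. If $\lambda>-1+\delta_0$, then for each $\kappa$ in some interval, $P_R/\theta_n(v)-1$ is exponentially small whenever $R/n\to\kappa$. If $-1<\lambda<-1+\delta_0$, there is no interval of $\kappa$ on which $P_R/\theta_n(v)\to1$ whenever $R/n\to\kappa$.
\end{theorem}

\begin{proof}
Put $x^*=\log(1+\lambda)$, $\kappa^*=t(x^*)$ and $I=\lambda x^*-\kappa^*>0$. Stirling's formula gives $|G_n|=e^{nI+o(n)}$. By Lemma \ref{half} at $x=0$, one of $S_n$ and $T_n$ is $O(n)$, so $\theta_n(v)\sim\pm G_n/2$.

Where $a$ is defined, let $A(\kappa):=\kappa\log(\kappa/(ea))$ with $\tau=\lambda/\kappa$. Then $|x_a|$ increases with $\kappa$, and $x_a=x^*$ at $\kappa=\kappa^*$. Also
\[
A'(\kappa)=\log\frac\kappa{t(x_a)}=\log\frac\lambda{e^{x_a}-1}.
\]
So $A$ has a strict global maximum $A(\kappa^*)=I$. By Lemma \ref{strip}, $\partial D_\ell$ has one negative and one positive crossing point. For large $n$, $\chi$ is $0$ at a real point to the left of $x^*$ and $1$ at a real point to the right.

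Let $\lambda>-1+\delta_0$, and take $\kappa$ slightly larger than $\kappa^*$. Then either $\tau>1$, or $\tau=-1/s$ with $s<s_0$. In both cases $L=a$, so $\Phi=A<I$. As $\ell\to L$, one crossing point tends to $x_a$, which lies beyond $x^*$. So the crossing points are on opposite sides of $x^*$ and $M=1/2$. Now \eqref{new} gives the first claim.

Let $\lambda<-1+\delta_0$, so that $\kappa^*>s_0|\lambda|$. For $\kappa\le s_0|\lambda|$ we have $\Phi=A<I$. For $\kappa\ge s_0|\lambda|$ we have $L=c$ and $\Phi'(\kappa)=\log(\kappa/|t(x_c)|)$. This derivative is positive. Indeed $|t(x_c)|<|x_c|<10$, whereas, evaluating at $s=s_0$,
\[
\kappa>s_0(1-\delta_0)=t(x_a)=c\,e^{\tau x_a}>2\pi e.
\]
As $\Phi(\kappa^*)>A(\kappa^*)=I$, there is a $\kappa_1<\kappa^*$ with $\Phi<I$ below $\kappa_1$ and $\Phi>I$ above it.

For $\kappa>\kappa_1$, \eqref{sharp} gives terms exponentially larger than $\theta_n(v)$. For $\kappa<\kappa_1$, both crossing points lie to the right of $x_a>x^*$, so $M=1$. Then $P_R=-T_n+o(G_n)=o(\theta_n(v))$. This proves the second claim.
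\end{proof}

\end{document}
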